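\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}

\title{Power residues and minimal dihedral group determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a formula for the smallest non-trivial integer group determinant of $D_{2n}$ that holds for all $n<10^{113000}$ and whenever $16\nmid n$. From the extended Riemann hypothesis we obtain the smallest non-trivial odd determinant for every $n$, and show that only a power of $2$ in an explicit range can undercut the formula. Unconditionally, we decide for each odd integer whether it is a determinant of $D_{2n}$, for all $n$ outside a set of density zero.
\end{abstract}

\maketitle

\section{Introduction}

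An \emph{integer group determinant} of a finite group $G$ is a number $\det(a_{gh^{-1}})_{g,h\in G}$ with all $a_g\in\Z$. The Lind--Lehmer problem \cite{Lind} asks for $\lambda(G)$, the least absolute value exceeding $1$ of such a determinant. For cyclic groups see Kaiblinger \cite{Ka} and Pigno and Pinner \cite{PP}, and for dicyclic groups Paudel and Pinner \cite{dic}.

Boerkoel and Pinner \cite{BP} evaluated $\lambda(D_{2n})$ unless $n$ is divisible by $2^2\cdot3^2\cdot5\cdot7\cdots113\approx1.9\times10^{47}$. At that value of $n$ they left open whether the minimum is $125$ or $127$. Their lower bound rests on the following divisibilities for a determinant $M$ of $D_{2n}$:
\begin{equation}\label{old}
p^\alpha\,\|\,n,\ \ p\mid M\quad\Longrightarrow\quad
v_p(M)\ge\begin{cases}2\alpha+1,&p\text{ odd},\\ 2\alpha+2,&p=2,\ \alpha\le1,\\ 2\alpha+4,&p=2,\ \alpha\ge2.\end{cases}
\end{equation}

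Here we use the other prime factors of $n$. They force certain factors of $M$ to be power residues, and for small $M$ this replaces the exponent $2\alpha+1$ by $p^\alpha$. Units of cyclotomic fields have been used to exclude circulant determinants in \cite{Ne,MP,15}. Obstructions of the same general kind underlie the study of class groups of integral group rings.

\section{The dihedral determinant and its factors}

Let $D_{2n}=\langle x,y\mid x^n=y^2=1,\ xy=yx^{-1}\rangle$ and $w_d=e^{2\pi i/d}$. By \cite{BP}, the determinant attached to $F=f(x)+yg(x)\in\Z[D_{2n}]$ is
$$M_{D_{2n}}(F)=\prod_{w^n=1}Q(w),\qquad Q(x)=Q_F(x)=f(x)f(x^{-1})-g(x)g(x^{-1}).$$
Each $Q_F(w)$ is multiplicative in $F$. We call $M=|M_{D_{2n}}(F)|$ a \emph{value} of $D_{2n}$, and assume $M\ge2$.

Given a prime $p\mid M$ with $p^\alpha\|n$, put
$$H(x)=\prod_{\xi^{n/p^\alpha}=1}Q(\xi x),\qquad N_j=\left|N_{\Q(w_{p^j})/\Q}H(w_{p^j})\right|,\qquad e_j=v_p(N_j)$$
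for $0\le j\le\alpha$. Then $M=N_0N_1\cdots N_\alpha$. As $H(x)=H(x^{-1})\in\Z[x^{\pm1}]$, the integer $N_j$ is a square when $p^j>2$. Let $\mu\le\infty$ be the order of vanishing of $H$ mod $p$ at $x=1$. Since $\Z[w_{p^j}]/p\cong\mathbb F_p[x]/(x-1)^{\phi(p^j)}$,
\begin{equation}\label{mu}
\min\{e_j,\phi(p^j)\}=\min\{\mu,\phi(p^j)\}.
\end{equation}
In particular $\mu$ and all the $e_j$ are positive.

Call an odd prime $r\mid n$ \emph{idle} if $r\nmid M$ and $Q(w)$ is a unit for every $n$th root of unity $w$ whose order is divisible by $r$.

\begin{lemma}\label{idle}
If an odd prime $r$ with $r\mid n$, $r\nmid M$ is not idle, then there is a prime power $\ell^b\equiv\pm1$ mod $r$ with $\ell^{2b}\mid M$, and $\ell^{4b}\mid M$ if $\ell\mid n$. The product of all such $r$ is at most $M$.
\end{lemma}

\section{Minimal values}

With $\alpha=v_2(n)$, define
$$A(n)=\min_{p\text{ odd prime}}p^{\,p^{v_p(n)}},\qquad
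B(n)=\begin{cases}2^2,\ 2^4,\ 2^8,\ 2^{14},&\alpha=0,1,2,3,\\ 2^{3\cdot2^{\alpha-1}},&\alpha\ge4.\end{cases}$$
It was shown in \cite{BP} that $A(n)$ and $2^{2^{\alpha+1}}$ are values of $D_{2n}$. For every $\alpha\ge3$ our $B(n)$ is smaller than the latter.

\begin{theorem}\label{main}
For every $n$ we have $\lambda(D_{2n})\le\min\{A(n),B(n)\}$. Equality holds whenever the right side is at most $2^{18}$, that is, unless $n$ is a multiple of
$$2^4\cdot3^3\cdot5^2\prod_{7\le p<2^{18}}p>10^{113000}.$$
\end{theorem}

The three alternatives left open in \cite{BP}, namely $125$ or $127$, $243$ or $251$, and $343$ or $347$, are thus all decided in favour of the prime.

For general $n$ we use the extended Riemann hypothesis (ERH) for Dedekind zeta functions. Proofs of ERH have recently been announced; see Liu \cite[Theorem 1.1]{Liu} and the work of OpenAI cited there. As these are preprints, we display ERH as a hypothesis. Only the next theorem depends on it.

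\begin{theorem}\label{alln}
Assume ERH. For every $n$, the smallest odd value of $D_{2n}$ exceeding $1$ is $A(n)$. Moreover $\lambda(D_{2n})=\min\{A(n),B(n)\}$, unless $\alpha=v_2(n)\ge4$ and
$$\lambda(D_{2n})=2^a\quad\text{with}\quad\max\{18,\ 15\cdot2^{\alpha-4}\}\le a<24\cdot2^{\alpha-4}.$$
\end{theorem}

We have not been able to decide whether this exception occurs, so the theorem falls short of a formula for all $n$.

The upper bounds come from a lifting lemma.

\begin{lemma}\label{lift}
Let $q=p^\alpha\|n$. Suppose that $F_*\in\Z[D_{2q}]$ and that $Q_{F_*}(w)$ is plus or minus a power of $p$ whenever $w^q=1$. Then $|M_{D_{2q}}(F_*)|$ is a value of $D_{2n}$.
\end{lemma}

The lower bounds come from two lemmas on power residues. In both, $q=p^j>2$ divides $n$ and $N=N_j$.

\begin{lemma}\label{one}
Let $r$ be idle.
\begin{itemize}
\item[(a)] Let $p$ be odd, and let $k$ be a power of a prime $\ell$ with $k\mid\phi(q)$ and $k\mid r-1$. If $r$ is not an $\ell$th power mod $q$, then $N$ is a $k$th power mod $r$.
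\item[(b)] If $q=8$ and $r\equiv5$ mod $8$, then $N$ is a fourth power mod $r$.
\item[(c)] If $q=2^j\ge16$, $r\equiv1$ mod $q^2/4$, and $2$ is not a fourth power mod $r$, then $N$ is a $(q/2)$th power mod $r$.
\item[(d)] If $q=27$ and $r=19$, then $N$ is a ninth power mod $r$.
\end{itemize}
\end{lemma}

Given Galois number fields $K\subsetneq K_1,\dots,K_h$, say that a prime \emph{fits} them if it splits completely in $K$ but in none of the $K_i$.

\begin{lemma}\label{two}
Let $p$ be odd, $j\ge2$, and let $r$ be a prime with $v_p(r-1)=2j$. There are Galois number fields $K\subset K_1,K_2,K_3$, depending only on $q$ and $r$, with the following property. If $r$ is idle and some idle prime fits these fields, then $N$ is a $(q/p)$th power mod $r$.

Here $[K:\Q]=q^2\phi(q)$ and $[K_i:K]=p$. The compositum has degree $p^3$ over $K$, is ramified only at $p$ and $r$, and has root discriminant at most $r^2qp^4$.
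\end{lemma}

The gap in Theorem \ref{alln} reflects the special case of the Grunwald--Wang theorem. Since $16$ is an eighth power modulo every odd prime, the conclusion of (c) cannot exclude $N=2^{q/4}$.

\section{The odd values for almost all $n$}

The same lemmas describe all the odd values. For an odd prime $p$ put
$$\Sigma_0(p)=\Z_{\ge0},\qquad\Sigma_\alpha(p)=\{0\}\cup\big(p^\alpha+\Sigma_{\alpha-1}(p)\big).$$
So $\Sigma_\alpha(p)$ consists of the partial sums $0,\ p^\alpha,\ p^\alpha+p^{\alpha-1},\dots$ of $p^\alpha+\dots+p$, together with all larger integers. Call an odd $M\ge1$ \emph{admissible} for $n$ if $v_p(M)\in\Sigma_{v_p(n)}(p)$ for every odd prime $p$.

\begin{theorem}\label{spec}
Let $M\ge1$ be odd. If $M$ is admissible for $n$, then it is a value of $D_{2n}$. The $n$ for which $M$ is a value without being admissible have density zero.
\end{theorem}

Exceptions do occur, since $p^3$ is a value of $D_{2p}$ by \cite{BP}.

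\section{Proofs}

\begin{proof}[Proof of Lemma \ref{idle}]
Write $M=\prod_{d\mid n}M_d$, where $M_d$ is the absolute norm of $Q(w_d)$ from $\Q(w_d)$. Suppose that $d\ge3$ and $M_d>1$. Then $Q(w_d)$ lies in a prime ideal of the real subfield $\Q(w_d)^+$, of norm $\ell^b$ say, and $\ell^{2b}\mid M_d$. We have $\ell^b\equiv\pm1$ modulo the prime-to-$\ell$ part of $d$, so that part is at most $M_d$. This proves everything except the claim about $\ell^{4b}$.

If $\ell\mid n$, put $d'=d/\ell$ or $d\ell$ according as $\ell\mid d$ or not. Modulo any prime above $\ell$, $w_d$ is congruent to a primitive $d'$th root of unity, so $\ell\mid M_{d'}$. If $r\mid d$ then $r\mid d'$, and we take the smaller of the two prime powers obtained from $d$ and $d'$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lift}]
We combine the usual argument that Swan modules of cyclic groups are free with strong approximation for $SL_2$.

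Put $m=n/q$ and $R=(\Z/m\Z)[D_{2q}]$. Call $F\in\Z[D_{2n}]$ \emph{neutral} if $Q_F(w)$ is a unit whenever $w^n=1\ne w^q$. The units of $R$ that are images of neutral elements form a group $\mathcal H$. It suffices to show that the unit $F_*$ of $R$ lies in $\mathcal H$. Indeed, adding a multiple of $(x^n-1)/(x^q-1)$ to a neutral preimage then gives a neutral $F\equiv F_*$ mod $x^q-1$.

The ring $\Z[1/p][D_{2q}]$ is a product of factors indexed by $0\le j\le\alpha$, with $x=w_{p^j}$ in the $j$th. If $p^j\le2$, the factor is $\Z[1/p][y]/(y^2-1)$. Otherwise it is the ring of $2\times2$ matrices over $\Z[1/p,w_{p^j}+w_{p^j}^{-1}]$, with determinant $Q(w_{p^j})$. The ring $R$ splits accordingly.

An elementary matrix in a factor of $R$ lifts to a unit $1+\nu$ of $\Z[D_{2q}]$ with $\nu^2=0$, on clearing denominators by a power of $p$ that is $1$ mod $m$. It lifts further to a unit of $\Z[D_{2n}]$, because $D_{2n}\to D_{2q}$ splits. Elementary matrices generate $SL_2$ of a finite commutative ring, so $\mathcal H$ contains $SL_2$ of each matrix factor.

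Now let $b$ be a positive multiple of $q$ with $a=2b+1$ prime to $m$, and put $X=x^{p^j}$. As in \cite{BP}, the element
$$\sum_{i=0}^bX^i\pm y\sum_{i=0}^{b-1}X^i$$
has $Q=X^{-b}(X^a-1)/(X-1)$, so it is neutral. Its image is $1$ in the factors beyond the $j$th, and $1+b(1\pm y)$, of determinant $a$, in the others. Any $b$ mod $m$ with $(2b+1,m)=1$ is available.

Taking $j=\alpha,\alpha-1,\dots$ in turn, we can therefore match the determinants of $F_*$ in the matrix factors, since these are rational integers. We can then match the commutative factors. Every unit there can be written $u+vy$ with $u+v$ odd, and this is $(1+b(1+y))(1+b'(1-y))$ with $2b+1=u+v$ and $2b'+1=u-v$.
\end{proof}

\subsection*{A unit attached to idle primes}
Let $q=p^j>2$, and let $m$ be an idle prime or a product of two distinct idle primes. We construct a real unit $U\in\Z[w_m]$ with
\begin{equation}\label{U}
U\equiv1\bmod q,\qquad U\equiv N_j\bmod(1-w_r)\quad\text{for each prime }r\mid m.
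\end{equation}

Let $\cN$ be Coleman's norm operator \cite{Co} on $\Z[z^{\pm1}]$, given by $(\cN C)(z^p)=\prod_{\zeta^p=1}C(\zeta z)$. Then $\cN C\equiv C$ mod $p$. If $C\equiv C'$ mod $p^i$ with $i\ge1$, then $\cN C\equiv\cN C'$ mod $p^{i+1}$, because the first-order term has the form $p^i\sum_\zeta C''(\zeta z)$ with $C''\in\Z[z^{\pm1}]$. Hence $\cN^jC\equiv\cN^{j-1}C$ mod $p^j$.

Take for $C$ the part of the product $H$ in which $\xi$ has order prime to $m$, and put $\Pi_i(z)=\prod_{\zeta^{p^i}=1}C(\zeta z)$. We have shown that $\Pi_j(z)\equiv\Pi_{j-1}(z^p)$ mod $q$. By idleness,
$$\eta(z)=\Pi_j(z)/\Pi_{j-1}(z^p)$$
is a quotient of real units when $z^m=1\ne z$. Also $\eta(1)=N_j$, since $C(w_q)$ is real and differs from $H(w_q)$ by a unit. So \eqref{U} holds with $U=\eta(w_r)$ if $m=r$, and with $U=\eta(w_r)\eta(w_s)/\eta(w_rw_s)$ if $m=rs$.

\subsection*{Units of prime conductor}
Let $b$ be a primitive root mod $r$, let $\sigma(w_r)=w_r^b$, and put $T=\sigma-1$. For a subfield $L$ of $\Q(w_r)^+$, let $\pi$ and $\epsilon$ be the norms from $\Q(w_r)^+$ to $L$ of
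$$-(w_r-w_r^{-1})^2\qquad\text{and}\qquad(w_r^b-w_r^{-b})/(w_r-w_r^{-1}).$$
Then $N_{L/\Q}\pi=r$, $N_{L/\Q}\epsilon=-1$ and $\pi^T=\epsilon^2$. By Hilbert's Theorem 90, a unit of norm $1$ is $\gamma^T$, where the ideal $(\gamma)$ is Galois invariant. Only $r$ ramifies, so after scaling $\gamma$ by a rational number the unit is
\begin{equation}\label{h90}
\gamma^T=\epsilon^{2t}u^T,\qquad\gamma=\pi^tu,\quad t\ge0,\quad u\text{ a unit}.
\end{equation}

Suppose now that $G=\mathrm{Gal}(L/\Q)$ is a $p$-group. The ring $\Lambda=\Z_p[G]$ is local, with maximal ideal $(p,T)$. Write $\bar\theta$ for the augmentation of $\theta\in\Lambda$. By \eqref{h90} and Nakayama's lemma,
$$\mathcal O_L^\times\otimes\Z_p=\epsilon^\Lambda.$$
As $G$ acts trivially mod $\pi$, a unit $\epsilon^\theta$ is a $p^i$th power mod $\pi$ if $p^i\mid\bar\theta$. Note also that
\begin{equation}\label{aug}
T\theta=\sum_ic_i\sigma^i\quad\Longrightarrow\quad\bar\theta\equiv\sum_iic_i\bmod|G|.
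\end{equation}

Use a normal integral basis to identify $\mathcal O_L\otimes\Z_p$ with $\Lambda$ as a module, so that the trace becomes the augmentation. For $u\in L^\times$ prime to $p$ put $\cL(u)=p^{-1}\log_pu\in\Lambda$. This map is $G$-equivariant, and $\overline{\cL(u)}=p^{-1}\log_pN_{L/\Q}u$. In particular, if $p$ is odd and $r\equiv1$ mod $p^2$, then
\begin{equation}\label{Lpi}
\cL(\epsilon)=\tfrac12T\cL(\pi),\qquad\cL(\pi)\in(p,T).
\end{equation}

\begin{proof}[Proof of Lemma \ref{one}]
Take $U$ as in \eqref{U} with $m=r$.

(a), (b). Let $L=\Q(w_r)^+$. The norm of $U$ is $1$ mod $q$, hence equal to $1$. Writing $U$ as in \eqref{h90} gives $N\equiv b^{2t}$ mod $r$. Since $\sigma\gamma\equiv\gamma$ mod $q$, the normal integral basis shows that $\gamma\equiv c$ mod $q$ for some $c\in\Z$. Taking norms,
$$\pm r^t\equiv c^{(r-1)/2}\bmod q.$$
In (a) this makes $r^{2t}$ a $k$th power in the cyclic group $(\Z/q\Z)^\times$, so $k\mid2t$. In (b) it gives $\pm5^t\equiv1$ mod $8$, so $t$ is even.

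For the other parts, let $L$ be the largest subfield of $\Q(w_r)^+$ of $p$-power degree, and write the norm of $U$ to $L$ as $\epsilon^\theta$. Modulo $\pi$ this norm is a power of $N$ with exponent prime to $p$. We know that $\theta\cL(\epsilon)\equiv0$ mod $q/p$, and it suffices to show that $q/p\mid\bar\theta$.

(c). In $\mathcal O_L\otimes\Z_2$ write $\epsilon=\zeta(1+2a)$ with $\zeta$ of odd order. As $\epsilon$ has norm $-1$, the trace of $a$ is odd, so $a$ corresponds to a unit of $\Lambda$. Modulo $2$ we have $\cL(\epsilon)\equiv a+a^2\equiv(1+\varphi)a$, where $\varphi$ is the Frobenius at $2$. By hypothesis $\varphi$ is an odd power of $\sigma^2$, so $\cL(\epsilon)$ is $T^2$ times a unit mod $2$. Hence $\cL(\epsilon)$ divides $T^{2j-2}$ in $\Lambda/2^{j-1}$, and $T^{2j-2}\theta\equiv0$ mod $2^{j-1}$.

Since $2^{2j-3}$ divides $|G|$ and $2j-2<2^{j-1}$, the ring $\Lambda$ maps onto $\Z[T]/(2^{j-1},T^{2j-1})$. In this quotient we read off $2^{j-1}\mid\bar\theta$.

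(d). Here $|G|=9$. Suppose that $\cL(\pi)\in(3,T^2)$. Then $(1+\sigma^3+\sigma^6)\cL(\epsilon)\in(3,T^9)=3\Lambda$, so $\cL(u)\in3\Lambda$ for every unit $u$ of the cubic subfield. Such a $u$ is congruent mod $9$ to a $3$-adic root of unity, so $u^3$ and $u$ have the same trace from the cubic subfield mod $9$. But a root of $X^3-2X^2-5X-1$, which has discriminant $19^2$, is a unit of that field with traces $41$ and $2$ respectively.

So $\cL(\pi)\notin(3,T^2)$. By \eqref{Lpi} and Weierstrass preparation, $\cL(\pi)$ is a unit times $\sigma-\beta$ with $\beta\in1+3\Z_3$. Thus $T\theta$ is congruent mod $9$ to an integer multiple of $\sum_{i=0}^8\beta^{-i}\sigma^i$. Since
$$\sum_{i=0}^8i\beta^{-i}\equiv36-204(\beta-1)\equiv0\bmod9,$$
\eqref{aug} gives $9\mid\bar\theta$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{two}]
We use an auxiliary prime and a derivative operator, in the manner of Thaine and Kolyvagin; see \cite{Th} and \cite[Chapter 15]{Wa}.

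Put $P=q/p$, and let $L\subset\Q(w_r)$ have degree $q^2$. Its class number $h$ is prime to $p$, as only one prime ramifies in this $p$-extension of $\Q$ \cite[Theorem 10.4]{Wa}. By \eqref{Lpi}, the surjection $a\mapsto\cL(a)\in\Lambda/(p,T^2)$ kills the units. It therefore extends uniquely to the ray class group mod $p^2$, and defines an extension $L_1/L$ of type $(p,p)$, Galois over $\Q$. The quotient $\Lambda/(p,T)$ corresponds to a subfield of $L(w_{p^2})$. Set
$$K=L(w_q),\qquad K_1=L(w_{pq}),\qquad K_2=K(r^{1/p}),\qquad K_3=KL_1.$$
Over $L$, the field $K_1$ is cyclic, $K_3$ is abelian but not cyclic, and $K_2$ is not abelian. This gives the degrees. The root discriminant of $L$ is at most $r$, and adjoining $w_{pq}$, $r^{1/p}$ and $L_1$ multiplies it by at most $pq$, $pr$ and $p^2$ respectively.

Let $s$ be an idle prime that fits. Then $v_p(s-1)=j$, and $r$ is not a $p$th power mod $s$. Take a prime $\mathfrak s\mid s$ of $L$ and write $\mathfrak s^h=(\varpi)$. The augmentation of $\cL(\varpi)$ is divisible by $P$, while $\cL(\varpi)\notin(p,T^2)$. So
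\begin{equation}\label{varpi}
\cL(\varpi)\equiv T\cdot(\text{a unit})\bmod P.
\end{equation}

Let $L'\subset\Q(w_s)$ have degree $q$, and identify $\mathrm{Gal}(LL'/L)=\langle\tau\rangle$ with $\Z/q\Z$. The local norm residue symbols give an equivariant map
$$\nu:L^\times\to\Lambda/q,\qquad\nu(a)=\sum_{\sigma^i\in G}(a,LL'/L)_{\sigma^i\mathfrak s}\,\sigma^i,$$
which kills norms from $LL'$. The augmentation of $\nu(a)$ is the symbol of $N_{L/\Q}a$ at $s$. Hence $\nu(\pi)$ is a unit, and $\nu(\epsilon)$ is $T$ times a unit. Also $\nu(\varpi)$ is a multiple of $T$, because $\pm s$ is a norm from $L'$.

Take $U$ as in \eqref{U} with $m=rs$. Replace $U$ by its norm to $LL'$, and $N$ by the corresponding power, whose exponent is prime to $p$. The unit $N_{LL'/L}U$ is killed by $\nu$. Its square is therefore $\pi^\psi$ with $\psi\in T\Lambda\cap q\Lambda=qT\Lambda$, and so
$$N_{LL'/L}U=V^q,\qquad V\in\mathcal O_L^\times.$$
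We have $V^q\equiv N^q$ mod $\pi$ and $q^2\mid r-1$, so $V/N$ is a $q$th power mod $\pi$. It remains to show that $V$ is a $P$th power mod $\pi$.

Write $U/V=\gamma^{\tau-1}$ and $\kappa=N_{LL'/L}\gamma$. The ideal $(\gamma)$ is $\tau$-invariant, so it equals $\mathfrak a\mathfrak S^\theta$, where $\mathfrak a$ is an ideal of $L$, $\mathfrak S$ is the prime above $\mathfrak s$, and $\theta=\sum\theta_i\sigma^i\in\Z[G]$. Hence
$$\kappa^h=a^q\varpi^\theta u,\qquad a\in L^\times,\quad u=\epsilon^{\theta'}\text{ a unit}.$$
Applying $\nu$ gives $T\theta'\in T\theta\Lambda+q\Lambda$. By \eqref{Lpi}, $\cL(u)\in T\theta\,(p,T)+q\Lambda$.

With $D=\sum_{i=0}^{q-1}i\tau^i$ we have $(U/V)^D=\gamma^q/\kappa$. Here $V^D$ is a $q$th power and $U\equiv1$ mod $q$. So $\kappa$ is a $P$th power in each completion of $LL'$ above $p$. These completions are unramified, and thus $\theta\cL(\varpi)+\cL(u)\equiv0$ mod $P$. By \eqref{varpi} we conclude that $T\theta\equiv0$ mod $P$. In other words, the $\theta_i$ are all congruent mod $P$.

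Let $\varrho\in L'$ be a uniformizer at $s$, and let $\omega\in\mathbb F_s^\times$ be the residue of $\varrho^{\tau-1}$. Reducing $U/V=\gamma^{\tau-1}$ gives $N/V\equiv\omega^{\theta_i}$ mod $\sigma^i\mathfrak s$. So $V^T$ is a $P$th power modulo every prime above $s$, and $T\nu(V)\equiv0$ mod $P$. If $V=\epsilon^\chi$, this says that the coefficients of $T\chi$ are all congruent mod $P$. Since $P\mid\binom{|G|}2$, \eqref{aug} gives $P\mid\bar\chi$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The size of the stated product follows from $\vartheta(t)>t-2.06\sqrt t$ for $0<t\le10^8$ \cite[Theorem 18]{RS}.

\emph{The upper bound.} By \cite{BP}, we need only attain $B(n)$ for $\alpha\ge3$. Put $t_i=x^i+x^{-i}$. In $\Z[D_{16}]$,
$$F_*=1+x+x^2+x^6-x^7+y\quad\text{has}\quad Q=4+t_2+t_4.$$
The values of $Q$ at roots of unity of orders $1,2,4,8$ are $8,8,4,2$, so the determinant is $2^{14}$. In $\Z[D_{32}]$,
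$$F_*=1+x^3-x^7+x^{10}+y(1-x^2)\quad\text{has}\quad Q=2+t_2-t_4+t_6.$$
The values at orders $1,2,4,8,16$ are $4,4,-4,4,2$, so the determinant is $2^{24}$. Replacing $x$ by $x^{2^{\alpha-4}}$ gives $2^{24\cdot2^{\alpha-4}}$ in $\Z[D_{2^{\alpha+1}}]$. Now apply Lemma \ref{lift}.

For the lower bound we consider a value $M$ such that
\begin{equation}\label{small}
1<M<A(n),\qquad\text{and $8\mid n$ if $M$ is even.}
\end{equation}
By \eqref{old}, this covers every value with $1<M<\min\{A(n),B(n)\}$. All odd primes up to $M$ divide $n$, and every prime factor of $M$ has exponent at least $3$. By Lemma \ref{idle},
\begin{equation}\label{idle2}
\text{an odd prime $r\nmid M$ is idle if } r\le M<(r-1)^4.
\end{equation}
Let $p$ be the largest prime factor of $M$. We show that if $M<2^{18}$, then $p=2$, $8\|n$ and $M\ge2^{14}$. This will prove the theorem.

\emph{Odd $p$.} With $p^\alpha\|n$ we have $M<p^{p^\alpha}$, so \eqref{mu} gives $\mu<\phi(p^\alpha)$. Let $q=p^j$ be least with $\mu<\phi(q)$, and put $N=N_j$ and $e=e_j=\mu$. Then
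\begin{equation}\label{e}
e\text{ is even},\qquad\phi(q/p)\le e<\phi(q),\qquad p^{q/p}N\mid M.
\end{equation}

For $M<2^{18}$ this leaves $q=9$ and the primes $5\le q\le61$. If $q\le11$, the primes below $p$ are inert in $\Q(w_q)^+$, so $N=p^ec^{\phi(q)}$ with $c\in\Z$. If $q\ge13$ then $N=p^2$, since every prime ideal of $\Q(w_p)^+$ has norm at least $p-1$, and $p^3(p-1)^2>M$.

In the table below, $k$ is a power of a prime $\ell$ and divides both $\phi(q)$ and $r-1$. In each column $r$ is not an $\ell$th power mod $q$, and $p$ is not an $\ell$th power mod $r$. The last four columns will be used in the next proof.
$$\begin{array}{c|ccccccccccc}
q&5&7&9&11&13&17&19&23&29&31&37\\
k&4&3&3&5&4&4&3&11&4&3&4\\
r&37&31&31&31&37&37&43&67&37&43&29\\ \hline
q&41&43&47&53&59&61&83&107&167&179\\
k&4&3&23&4&29&4&41&53&83&89\\
r&29&31&139&41&233&29&739&743&499&1069
\end{array}$$
In each case $k\nmid e$, so $N$ is not a $k$th power mod $r$. But $r\nmid M$, because $p^3r^3>M$, and so $r$ is idle by \eqref{idle2}. This contradicts Lemma \ref{one}(a).

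\emph{The prime $2$.} Now $M$ is a power of $2$ with $2^{10}\le M<2^{18}$. The prime $29$ is idle and has $2$ as a primitive root, so $4\mid e_3$ by Lemma \ref{one}(b). If $16\mid n$, then \eqref{mu} also gives $e_4\ge4$. It is therefore enough to prove that $e_0+e_1+e_2+e_3\ge14$. Suppose otherwise.

Write $H=QR$. Both factors are integer polynomials in $t=x+x^{-1}$. At $x=\pm1$, $Q$ is a difference of squares and $R$ is a square. A factor that is even at $x=1$ thus contributes at least $2$ to each of $e_0,\dots,e_3$, and an odd one contributes nothing. So just one factor is even; call it $C(t)=\sum c_it^i$. Its $2$-adic valuations at $t=2,-2,0,\sqrt2$ are $e_0,e_1,e_2/2,e_3/4$.

From $e_3\ge4$ and $e_0\ge2$ we get $2\mid c_1$ and $4\mid c_0$. Then $C(2)\equiv C(-2)$ mod $8$, and the only possibility is $(e_0,e_1,e_2,e_3)=(2,2,4,4)$. This forces, in turn, $c_0\equiv4$ mod $8$, $c_2$ odd, and $c_1\equiv2$ mod $4$. Hence $C(2)$ and $C(-2)$ are $4$ and $12$ mod $16$ in some order.

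They are not both squares, so $C=Q$. It follows that $f(\pm1)$ and $g(\pm1)$ are even, with $f(1)\not\equiv f(-1)$ and $g(1)\not\equiv g(-1)$ mod $4$. So $f(i)$ and $g(i)$ have odd real and imaginary parts. Then $c_0=|f(i)|^2-|g(i)|^2\equiv0$ mod $8$, a contradiction.
\end{proof}

\subsection*{Choosing the auxiliary primes in general}
Suppose that $p$ is odd, $q=p^j$, $N=N_j$, and $\phi(q)\nmid e=v_p(N)$. We distinguish two cases.

\emph{Case I: $p-1\nmid e$ or $j=2$.} If $p-1\nmid e$, choose a power $k$ of a prime $\ell$ with $k\mid p-1$, $k\nmid e$ and $(k/\ell)\mid e$. Otherwise take $k=\ell=p$. Put $K=\Q(w_k)$, let $K_1$ be its compositum with the subfield of degree $\ell$ in $\Q(w_q)$, and put $K_2=K(N^{1/k})$. By Lemma \ref{one}(a), no idle prime fits these fields.

\emph{Case II: $p-1\mid e$ and $j\ge3$.} Here $q/p\nmid e$. Put $K=\Q(w_{q^2})$, $K_1=\Q(w_{pq^2})$ and $K_2=K(N^{p/q})$. If an idle prime $r$ fits these, then no idle prime fits the fields attached to $r$ in Lemma \ref{two}.

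In both cases $K_2\ne K$. When $k\mid p-1$, this is because $p$ ramifies in $K_2$. Otherwise the real radical generates a non-normal field.

For each of these systems, and for that of Lemma \ref{two}, Chebotarev's theorem and inclusion--exclusion show that the fitting primes have density $\rho/[K:\Q]$, where
$$\rho\ge\prod_i\left(1-[K_i:K]^{-1}\right)>0.$$

\begin{proof}[Proof of Theorem \ref{alln}]
By the previous proof we may assume \eqref{small} with $M\ge2^{18}$. Put $Y=\sqrt M\ge512$.

Let $K\ne\Q$ be Galois of degree $d$, with absolute discriminant $\Delta$ and Chebyshev function $\psi_K$. Under ERH, Greni\'e and Molteni \cite[Theorem 1.1]{GM} prove that
\begin{align*}
\left|\int_0^M\psi_K(t)\,dt-\frac{M^2}2\right|\le{}&M^{3/2}(0.5375\log\Delta-1.0355d+5.3879)+(d-1)M\log M\\
&+M(1.0155\log\Delta-2.1041d+8.3419)+\log\Delta-1.415d+4.
\end{align*}
For $M\ge2^{18}$ this is at most $M^{3/2}(0.54\log\Delta-d+5.5)$.

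Let $S(K)$ be the sum of $(1-r/M)\log r$ over the idle primes $r\le M$ that split completely in $K$. Then $(dM)^{-1}\int_0^M\psi_K$ exceeds $S(K)$ by two contributions. Higher prime powers give at most $0.951Y$, as $\psi(t)-\vartheta(t)<1.4262\sqrt t$ \cite[Theorem 13]{RS}. The primes that are ramified or not idle give at most $3\log M<0.074Y$. This uses Lemma \ref{idle}, the fact that $M$ is cube-full, and the fact that each of our fields has at most one ramified prime not dividing $2M$, which is at most $M$. So with $\delta=d^{-1}\log\Delta$,
\begin{equation}\label{S}
-Y\Big(0.54\delta+0.1+\frac{5.5}d\Big)\le S(K)-\frac M{2d}\le Y\Big(0.54\delta-1+\frac{5.5}d\Big).
\end{equation}
By inclusion--exclusion, if no idle prime up to $M$ fits $K\subset K_1,\dots,K_h$, then
\begin{equation}\label{IE}
\rho Y\le2^{h+1}(0.54\,d\delta'+0.1d+5.5),
\end{equation}
where $\delta'$ is the logarithm of the root discriminant of the compositum. Recall that $\Q(w_k)$ has root discriminant at most $k$, and that adjoining a $k$th root of a positive integer $c$ multiplies a root discriminant by at most $kc$.

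Suppose first that the largest prime factor $p$ of $M$ is odd, and take $q,N,e$ as in \eqref{e}. We reach a contradiction in each case.

\emph{Case I, $\ell$ odd.} Put $u=M^{1/3}\ge\max\{p,64\}$. The root discriminants of $K,K_1,K_2$ are at most $k$, $kp$ and $k^2\sqrt N$, with product at most $k^4u^2$. From $S(K)\le S(K_1)+S(K_2)$ and \eqref{S},
$$u^{3/2}\le k'(4.32\log k+2.16\log u-3.8)+55,\qquad k'=k\,\frac{\ell-1}{\ell-2}.$$
If $k=\ell$ then $k'\le k+3$. If $k\ne\ell$ then $e\ge6$, so $k'<p\le u^{3/7}$. If $k=p$ then $k\le u^{3/5}$. So unless $k=\ell=(p-1)/2>u/4$, we have $k\le u/4$ and
$$u^{3/2}\le(u/4+3)(6.48\log u-9.7)+55.$$
This is false for $u\ge64$. In the remaining case
$$u^{3/2}\le(u/2+3)(6.48\log u-6.7)+55,$$
which forces $u<225$. Then $p\in\{47,59,83,107,167,179\}$ and $M<p^3(p-1)^2$, so $q=p$ and $N=p^2$. The prime $r$ in the table is idle by \eqref{idle2}, and contradicts Lemma \ref{one}(a).

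\emph{Case I, $\ell=2$.} Here $k\ge4$, $d=k/2$, $\rho\ge1/4$ and $\delta'\le\log(k^2Y)$. So \eqref{IE} gives
$$Y\le32\big(0.27k\log(k^2Y)+0.05k+5.5\big).$$
For $k=4$ this is false since $Y\ge512$. For $k\ge8$ it is false since $p\ge17$ and $Y\ge p^{(k+2)/4}$.

\emph{Case II.} We claim that $M\ge q^{11}$. This follows from \eqref{e} unless $q=27$. If $q=27$, then $3^{15}\mid M$ and $N=3^ec^{18}$ with $9\nmid e$. Both $2$ and $3$ are primitive roots mod $19$. So $19$ is not idle, by Lemma \ref{one}(d), and Lemma \ref{idle} shows that $2^{36}$ or $3^{36}$ divides $M$. The claim follows.

Apply \eqref{IE} first to the fields of Case II, and then to those of Lemma \ref{two} with $r\le M$. Both times $d\le q^3\le Y^{6/11}$, $h\le3$, $\rho\ge8/27$ and $\delta'\le5\log Y$. So \eqref{IE} would give $Y^{5/11}\le150\log Y$, which is false for $Y\ge27^{11/2}$. Both idle primes therefore exist, a contradiction.

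Hence $M=2^a$, which proves the statement about odd values. By Theorem \ref{main}, it remains to show that $a\ge15\cdot2^{\alpha-4}$ when $\alpha=v_2(n)\ge4$.

We show by induction that $2^{j-2}\mid e_j$ for $2\le j\le\alpha$. For $j\le3$ this holds because $N_j$ is a square. For $j\ge4$ it follows from Lemma \ref{one}(c), once some idle prime fits $K=\Q(w_{4^{j-1}})\subset K(2^{1/4})$. The inductive hypothesis and \eqref{mu} give $a\ge2^{j-1}$. If $a<32$, then $j\le5$ and $r=769$ will do, since $2^{192}\equiv-1$ mod $769$. If $a\ge32$ and no such prime exists, then \eqref{IE} gives the false inequality
$$2^{a/2}\le8\big(0.27a^2\log(8a^2)+0.05a^2+5.5\big).$$

In particular $\mu\ge2^{\alpha-2}$, so $H=(x^{2^{\alpha-2}}+1)H_1+2H_2$ with $H_i\in\Z[x^{\pm1}]$. At roots of unity of order dividing $2^{\alpha-2}$ we have $H=2H_3$, where $H_3=H_1+H_2$. Since $4\mid H(1)$, $H_3(1)$ is even. The norm of $H_3(w_{2^{\alpha-2}})$ then has valuation a positive multiple of $2^{\alpha-4}$. By \eqref{mu} applied to $H_3$, the product of $H_3$ over these roots of unity has valuation at least $2^{\alpha-4}+2^{\alpha-3}$. Therefore
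$$a\ge e_\alpha+e_{\alpha-1}+2^{\alpha-2}+3\cdot2^{\alpha-4}\ge15\cdot2^{\alpha-4}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{spec}]
Let $q=p^\alpha\|n$ with $p$ odd. For each $v\in\Sigma_\alpha(p)$ there is a $c\in\Z[x]$ whose values at the $q$th roots of unity are powers of $p$ with product $p^v$. This is clear if $\alpha=0$ or $v=0$. Otherwise take $c=p+\Phi_q(x)(c'-1)$, where $c'$ serves for $\alpha-1$ and $v-q$.

As $q$ and all these values are odd, $c\equiv1$ mod $2$ in $\Z[x]/(x^q-1)$. The element $F_*=\frac12(c+1)+\frac12y(c-1)$ has $Q(w)=c(w)$. So $p^v$ is a value of $D_{2n}$ by Lemma \ref{lift}, and products of these give every admissible $M$.

Conversely, we claim that for any $H\in\Z[x^{\pm1}]$ with $\phi(p^j)\mid e_j$ for all $j\le\alpha$, we have $\sum e_j\in\Sigma_\alpha(p)$. We may assume $\alpha\ge1$ and $e_\alpha>0$. Then $H=pH_1+\Phi_qH_2$, which equals $p(H_1+H_2)$ at the $(q/p)$th roots of unity. By induction,
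$$\sum_je_j\in q+(e_\alpha-\phi(q))+\Sigma_{\alpha-1}(p).$$
The claim follows, since $\Sigma_{\alpha-1}(p)$ contains every integer from $\phi(q)$ on.

So if $M$ is a value of $D_{2n}$ and is not admissible, then some triple $(p,j,N_j)$ falls under Case I or II. As $N_j\mid M$ and $j<v_p(M)$, there are finitely many such triples for a given $M$, and we may fix one. By Lemma \ref{idle}, every prime factor of $n$ exceeding $M$ is idle.

In Case I, then, $n$ has no prime factor in a fixed set of primes of positive density. Such $n$ have density zero.

In Case II, take a finite set $\mathcal R$ of primes $r>M$ that fit. Either $n$ has no prime factor in $\mathcal R$, or it has none in one of the finitely many sets of positive density that Lemma \ref{two} attaches to the $r\in\mathcal R$. Such $n$ have upper density at most $\prod_{r\in\mathcal R}(1-1/r)$, which can be made arbitrarily small.
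\end{proof}

\end{document}
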